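\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\numberwithin{equation}{section}

\title[Minimum bisection beyond the threshold]{Minimum bisection of sparse random graphs beyond the threshold: exact value, Gaussian fluctuations and critical window}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The bisection width of the random graph $G(n,c/n)$ is zero for $c<2\log2$ and of order $n$ for $c>2\log 2$. For every $c$ in an interval to the right of this threshold, its asymptotic value is determined and a central limit theorem is proved. The critical window has width $n^{-1/2}$, and the limit law inside it is identified. In the same range of densities all minimum bisections are shown to form a single cluster, and one of them can be found in polynomial time. This confirms a prediction and answers a question of Percus, Istrate, Gon\c{c}alves, Sumi and Boettcher.
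\end{abstract}

\maketitle

\section{Introduction}

Limit theorems for optimization problems on sparse random graphs have come mainly from two sources. The interpolation method shows that quantities such as the maximum cut, divided by the number of vertices, converge \cite{BGT}. Local methods apply when the effect of a single edge can be read off from its neighbourhood. They identify the limit and can also give Gaussian fluctuations, as for matchings \cite{Cao,GKSS}.

The minimum bisection problem fits neither approach. Interpolation handles the maximum bisection \cite{Huang}, but the convexity it needs is missing for the minimum. Local methods are obstructed by the requirement that the two sides have equal size. Let $n$ be even and let $B_n$ be the \textit{bisection width} of $G(n,c/n)$, that is, the least number of edges between two complementary sets of $n/2$ vertices. Random graph bisection has been studied since the work of Fu and Anderson \cite{FuAnd}. Luczak and McDiarmid \cite{LM} proved that there is a phase transition at
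$$c_0:=2\log 2=1.386\ldots,$$
where the giant component reaches half of the vertices. With high probability $B_n=0$ if $c<c_0$, while $B_n$ is of order $n$ if $c>c_0$. The asymptotics as $c\to\infty$ were found in \cite{DMS}, and the planted model with a strong signal was solved in \cite{CCKS}. We know of no earlier rigorous evaluation of $\lim B_n/n$, and of no limit law for $B_n$, at any fixed $c>c_0$.

For densities slightly above $c_0$ there are precise predictions. Percus, Istrate, Gon\c{c}alves, Sumi and Boettcher \cite{PIGSB} argued that the problem stays replica symmetric beyond its threshold, in contrast to colouring and satisfiability. \v{S}ulc and Zdeborov\'a \cite{SZ} derived the corresponding cavity equations and predicted, on numerical grounds, that they are exact up to $c\approx1.472$. We prove that such a phase exists and solve the problem in it.

\medskip

Our first result concerns the \textit{value} of the bisection width. Put $[y]:=\max\{-1,\min\{1,y\}\}$ and fix $h\geq0$. On a Galton-Watson tree with Poisson$(c)$ offspring define
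\begin{equation}\label{eq:recursion}
Y_h^{(-1)}(v):=-\infty\,,\qquad Y_h^{(m)}(v):=h+\sum_{w\text{ child of }v}\big[Y_h^{(m-1)}(w)\big]\,,\quad m\geq0\,.
\end{equation}
We omit $v$ if it is the root. The sequence $Y_h^{(m)}$ increases to a finite limit $Y_h$, whose law is the smallest solution of the zero-temperature cavity equation in \cite{SZ}. Let
$$b(c):=\int_0^\infty\Big(\frac12-\PP(Y_h>0)\Big)_+\,dh\,,\qquad h_*(c):=\inf\Big\{h\geq0:\PP(Y_h>0)\geq\frac12\Big\}\,.$$

\begin{theorem}\label{thm:value}
There is $c_1>c_0$ such that, for every $c\in(c_0,c_1)$,
$$B_n/n\longrightarrow b(c)>0\qquad\text{in probability and in }L^1.$$
The function $h_*$ is continuous on $(c_0,c_1)$ and tends to zero at $c_0$. Every sufficiently small positive rational number is the value of $h_*$ on a non-empty open interval.
\end{theorem}

The number $h_*(c)$ is the marginal cost, in cut edges, of moving one more vertex away from the giant component. By the last statement, this cost has infinitely many plateaus in every right neighbourhood of $c_0$.

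We next turn to the \textit{fluctuations}. Throughout, $N$ is a standard Gaussian random variable.

\begin{theorem}\label{thm:clt}
For every $c\in(c_0,c_1)$ there is $\sigma^2(c)\in(0,\infty)$, given by \eqref{eq:sigma} below, such that
$$\frac{\Var[B_n]}{n}\longrightarrow\sigma^2(c)\qquad\text{and}\qquad\frac{B_n-\E[B_n]}{\sqrt{\Var[B_n]}}\overset{d}{\longrightarrow}N\,.$$
\end{theorem}

The third result describes the \textit{phase transition} itself. By cutting off large pendant trees, the authors of \cite{PIGSB} obtained an upper bound of order $\varepsilon n/\log(1/\varepsilon)$ at $c=c_0+\varepsilon$. We show that this order is correct, find the constant, and follow the transition into its critical window. Put
$$\kappa:=\frac{\log2-1-\log\log2}{4(1-\log2)}=0.0486\ldots$$

\begin{theorem}\label{thm:window}
Let $c=c_0+\varepsilon_n$ with $\varepsilon_n\to0$. If $\varepsilon_n\sqrt n\to t\in\R$, then
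$$\frac{\log n}{\sqrt n}\,B_n\overset{d}{\longrightarrow}2\kappa\,(t+2N)_+\,.$$
If $\varepsilon_n\sqrt n\to\infty$, then $B_n\log(1/\varepsilon_n)/(\varepsilon_nn)\to\kappa$ in probability. In particular,
$$b(c_0+\varepsilon)\sim\frac{\kappa\,\varepsilon}{\log(1/\varepsilon)}\,,\qquad\varepsilon\downarrow0\,.$$
\end{theorem}

Finally, we consider the \textit{set of optimal solutions}. In \cite{PIGSB}, replica symmetry means that any two minimum bisections are linked by a chain of minimum bisections with steps of size $o(n)$, and heuristic arguments for this are given. That paper also outlines a polynomial-time algorithm with additive error $\mathcal O(\log n)$ and raises the question of finding a true optimum. We regard a bisection as an unordered pair of sets.

\begin{theorem}\label{thm:solutions}
Let $c\in[c_0,c_1)$.
\begin{itemize}
\item[(a)] With high probability, any two minimum bisections of $G(n,c/n)$ are linked by a chain of minimum bisections in which each step moves $\mathcal O(\log^4n)$ vertices.
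\item[(b)] There is a deterministic polynomial-time algorithm which, with high probability, returns a minimum bisection of $G(n,c/n)$.
\end{itemize}
\end{theorem}

Our constant $c_1$ is not explicit. We do not reach the predicted end point $1.472$, and the value and the limit law of $B_n$ at larger densities are not determined here. Only the order of the variance is obtained for all $c>c_0$, see Remark \ref{rem:variance}.

The proofs replace the size constraint by a Lagrange multiplier $h$. The unrestricted relaxation is trivial, since its optimum is the whole vertex set, so we restrict it to sets without large components. The restricted problem has a duality gap of only $\mathcal O(\log n)$, and two edges rarely interact in it. A second-order Poincar\'e inequality in the spirit of \cite{Chatterjee,KRT,LPS} therefore makes it Gaussian for each $h$. The maximum over $h$ remains Gaussian because the limiting dual function has a kink at every small rational number, and hence a unique maximizer. The picture of optimal cuts confined to small pieces, taken in order of marginal cost, is due to \cite{PIGSB} and was based there on the structure theorem of \cite{BKW}. We implement it with the isolated cores of Vir\'ag \cite{Virag}.

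\medskip

Section \ref{sec:prelim} collects the facts on random graphs that we need. The relaxation is studied in Section \ref{sec:relax}, and Section \ref{sec:normal} contains the normal approximation bound. Theorems \ref{thm:value} and \ref{thm:clt} are proved in Section \ref{sec:main}, Theorem \ref{thm:window} in Section \ref{sec:window} and Theorem \ref{thm:solutions} in Section \ref{sec:solutions}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Set-up}

Let $G=G(n,p)$ have vertex set $V=\{1,\ldots,n\}$, where $p=c/n$, and put $q:=1-p$. We always assume that $n$ is large and even and that $c\in I:=[1.3,1.5]$. The parameter $c$ may depend on $n$, in which case it is assumed to converge. We abbreviate `with probability tending to one' by whp. The letter $C$ denotes finite constants that do not depend on $n$ or $c$.

For a graph $H$ on $V$ and $A\subseteq V$, let $\partial_HA$ be the number of edges with exactly one end in $A$, and write $\partial=\partial_G$. Connectedness and components of a set refer to the subgraph it induces. We use the constants
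$$a(c):=c-1-\log c\,,\qquad h_0:=\frac1{2000}\,,\qquad x_0:=\frac1{200}\,,\qquad k_n:=\lceil1000\log n\rceil\,.$$
The function $a$ is increasing on $(1,\infty)$, and $a(c)>0.037$ on $I$.

\subsection{The giant component}

Let $L$ be the vertex set of the largest component of $G$, let $\beta=\beta(c)$ be the positive solution of $1-\beta=e^{-c\beta}$, and put
$$\Delta:=|L|-n/2\,.$$
Note that $\beta(c_0)=1/2$. Whp $|L|=\beta n+o(n)$, all other components have $\mathcal O(\log n)$ vertices, at least $n/5$ vertices are isolated, and all degrees are at most $\log n$, see \cite{JLR}. Moreover, by \cite{BR},
\begin{equation}\label{eq:giant}
\frac{1-c(1-\beta)}{\sqrt{\beta(1-\beta)n}}\,\big(|L|-\beta n\big)\overset{d}{\longrightarrow}N\,.
\end{equation}

\begin{proposition}\label{prop:giant}
\begin{itemize}
\item[(a)] Whp $B_n\leq\partial S$ for every $S\subseteq L$ with $\Delta\leq|S|\leq n/2$.
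\item[(b)] For every $\varepsilon>0$ there is $\delta>0$ such that, if $|c-c_0|\leq\delta$, then whp every $S\subseteq L$ with $\partial S\leq\delta n$ satisfies $\min\{|S|,|L\setminus S|\}\leq\varepsilon n$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Whp the number of isolated vertices exceeds the size of the second largest component. Then every integer between $0$ and $n-|L|$ is the total size of a family of components other than $L$. This applies to $n/2-|S|$, and adding such a family to $S$ does not change its boundary.

(b) We use the stability theorem \cite[Theorem 3.9]{BJR}. It provides $\delta'>0$ such that, whp, every graph obtained from $G(n,c_0/n)$ by adding or deleting at most $\delta'n$ edges has a largest component of size between $(1-\varepsilon)n/2$ and $(1+\varepsilon)n/2$. Put $\delta:=\delta'/2$. In the monotone coupling, $G$ and $G(n,c_0/n)$ whp differ in at most $\delta n$ edges. The theorem thus applies both to $G$ and to $G$ without the edges leaving $S$. Hence $|L|\leq(1+\varepsilon)n/2$ and $\max\{|S|,|L\setminus S|\}\geq(1-\varepsilon)n/2$.
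\end{proof}

A connected set $A\subseteq L$ with $\partial A=1$ is called \textit{pendant}.

\begin{proposition}\label{prop:pendant}
There is an absolute constant $\alpha>0$ with the following property. If $10\leq k=\mathcal O(\log n)$ and $\lambda:=nk^{-5/2}e^{-a(c)k}\to\infty$, then whp there are at least $\alpha\lambda$ disjoint pendant sets of size $k$.
\end{proposition}

\begin{proof}
Put $c':=c-1/k\geq1.2$. Write $G$ as the union of $G'=G(n,c'/n)$ and an independent $G(n,p'')$, so that $p''\sim1/(kn)$. The number of tree components of size $k$ in $G'$ has mean $(1+o(1))\,nk^{k-2}(c')^{k-1}e^{-c'k}/k!$. By Stirling's formula and $a(c')\leq a(c)$, this is at least a constant multiple of $\lambda$. The second factorial moment is at most $(1-c'/n)^{-k^2}=1+o(1)$ times the squared mean, so the number is concentrated. Also, whp the giant component of $G'$ has at least $n/4$ vertices and is contained in $L$.

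Condition on such a $G'$. For a given tree component of size $k$, consider the event that exactly one new edge leaves it and that this edge ends in the giant component of $G'$. Its probability is at least $(kn/4)p''(1-p'')^{kn}\geq1/12$. For two different trees the joint probability is $(1-p'')^{-k^2}=1+o(1)$ times the product of the probabilities. Chebyshev's inequality completes the proof.
\end{proof}

\subsection{Connected sets with small boundary}

The following first moment bound is standard, compare \cite{BKW,FR}. Fix $v\in V$, $\theta\in(0,1)$ and $r\geq0$. Let $\nu_k$ be the number of connected sets $A\ni v$ with $|A|=k$ and $\partial A\leq\theta k+r$. We sum over spanning trees of $A$ and use $\PP(X\leq x)\leq\theta^{-x}\E[\theta^X]$ for the binomial random variable $X=\partial A$. This gives
\begin{align}
\E[\nu_k]&\leq\binom{n-1}{k-1}k^{k-2}p^{k-1}\,\theta^{-\theta k-r}e^{-(1-\theta)pk(n-k)}\notag\\
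&\leq\theta^{-r}\exp\Big(-k\Big(a(c)-\theta\log\frac1\theta-c\theta-\frac{ck}n\Big)\Big)\,,\label{eq:first}
\end{align}
because $\binom{n-1}{k-1}k^{k-2}p^{k-1}\leq(ec)^k$. In particular,
\begin{equation}\label{eq:first2}
\E[\nu_k]\leq1000^r\,e^{-k/50}\qquad\text{if }\theta=2h_0\text{ and }k\leq x_0n\,.
\end{equation}

We call a graph $H$ on $V$ \textit{tame} if $\partial_HA>h_0|A|+4$ for all connected sets $A$ with $k_n<|A|\leq x_0n$. Let $\cT$ be the event that every graph which differs from $G$ in at most two pairs of vertices is tame. A set $A$ is \textit{thin} if it is connected in $G$, $|A|\leq k_n$ and $\partial A\leq h_0|A|+6$. Let $X_v$ be the union of the thin sets containing $v$, and put $X_e:=X_u\cup X_v$ for a pair $e=\{u,v\}$.

\begin{proposition}\label{prop:thin}
One has $\PP(\cT^c)=\mathcal O(n^{-13})$ and $\E[|X_v|^2]\leq C$. The probability that $v$ lies in a thin set with more than $m$ vertices is at most $Ce^{-m/50}$.
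\end{proposition}

\begin{proof}
By \eqref{eq:first2}, $G$ fails to be tame with probability $\mathcal O(n^{-19})$. Prescribing the states of two given pairs amounts to conditioning on an event of probability at least $p^2$, and there are $\mathcal O(n^4)$ ways to do so. This proves the first claim. Any two vertices of $X_v$ lie in a union $A$ of two thin sets containing $v$. Such a set is connected, and satisfies $|A|\leq2k_n$ and $\partial A\leq2h_0|A|+12$. Hence $\E[|X_v|^2]\leq C\sum_kk^2e^{-k/50}$. The last claim is immediate from \eqref{eq:first2}.
\end{proof}

\section{The Lagrangian relaxation}\label{sec:relax}

Let $H$ be a tame graph, and let $w:V\to[0,\infty)$ be weights such that $w(A):=\sum_{v\in A}w(v)\leq h_0|A|+4$ for all $A$. Put
$$g(A):=w(A)-\partial_HA\,.$$
This function is additive over the components of $A$. It is also supermodular, that is, $g(A\cup A')+g(A\cap A')\geq g(A)+g(A')$. Following \cite{Virag}, we call $A$ a \textit{core} if $g(A')\leq g(A)$ for all $A'\subseteq A$. In particular, $g(A)\geq0$ for a core. A set is \textit{fragmented} if all its components have at most $x_0n$ vertices. Let $U$ be the union of all connected cores with at most $k_n$ vertices.

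\begin{proposition}\label{prop:cores}
\begin{itemize}
\item[(a)] If $A$ is a core, then $g(T\cup A)\geq g(T)$ for every $T$. Unions of cores and components of cores are cores.
\item[(b)] The set $U$ is a core, its components have at most $k_n$ vertices, and it contains every fragmented core.
\item[(c)] Every fragmented set $T$ contains a core $K\subseteq U$ with $g(T)\leq g(K)\leq g(U)$.
\end{itemize}
\end{proposition}

\begin{proof}
By supermodularity, $g(T\cup A)\geq g(T)+g(A)-g(T\cap A)\geq g(T)$. Applying this twice to a set $T\subseteq A\cup A'$ shows that the union of two cores $A,A'$ is a core. The claim on components follows from additivity.

Since $H$ is tame, a connected core with at most $x_0n$ vertices has at most $k_n$ vertices. So $U$ contains every fragmented core. If two connected cores of size at most $k_n$ intersect or are adjacent, their union is a connected core of size at most $2k_n$, and hence at most $k_n$. The components of $U$ are therefore the maximal connected cores of size at most $k_n$. This proves (b). For (c), let $K$ maximize $g$ among the subsets of $T$.
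\end{proof}

For constant weights $w\equiv h\in[0,h_0]$ we write $g_h^H$, or simply $g_h$, and $U_h$, and we speak of $h$-cores. An $h$-core is an $h'$-core for all $h'\geq h$, so $U_h$ increases with $h$. For an arbitrary graph $H$ on $V$ define
$$\Psi(h,H):=\max\sum_i\big(h|A_i|-\partial_HA_i\big)\,,$$
where the maximum is over all families of disjoint sets with at most $k_n$ vertices each. We abbreviate $\Psi(h):=\Psi(h,G)$. The function $\Psi(\,\cdot\,,H)$ vanishes at $0$ and is convex and piecewise linear, with slopes in $[0,n]$ and rational break points. Adding an edge to $H$ changes it by at most $2$. If $H$ is tame and $h\leq h_0$, then
\begin{equation}\label{eq:Psi}
\Psi(h,H)=g_h(U_h)=\max\{g_h(T):T\text{ fragmented}\}\,.
\end{equation}
Indeed, the components of $U_h$ form an admissible family. Conversely, given a family $(A_i)$, choose cores $K_i\subseteq A_i\cap U_h$ as in Proposition \ref{prop:cores}\,(c). Then $\sum_ig_h(A_i)\leq\sum_ig_h(K_i)\leq g_h(\bigcup_iK_i)\leq g_h(U_h)$. By \eqref{eq:Psi}, the derivative of $\Psi(\,\cdot\,,H)$ at an irrational $h\in(0,h_0)$ equals $|U_h|$.

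We now compare the bisection width with the dual value
$$M_n:=\max_{0\leq h\leq h_0}\Big(\frac{hn}2-\Psi(h)\Big)\,.$$
Put $\ell:=2/h_0=4000$.

\begin{proposition}\label{prop:duality}
There is $\eta\in(0,0.08)$ such that, if $|c-c_0|\leq\eta$, the following statements hold whp.
\begin{itemize}
\item[(a)] Every minimum bisection has a fragmented side $T$ with $|T\setminus U_{h_0}|\leq\ell$.
\item[(b)] $|U_{h_0/2}|\geq n/2$.
\item[(c)] $M_n\leq B_n\leq M_n+k_n$.
\end{itemize}
\end{proposition}

\begin{proof}
By Proposition \ref{prop:pendant} there is an absolute constant $\rho>0$ such that whp there is a family $\mathcal P$ of at least $\rho n$ disjoint pendant sets of size $\ell$. Let $\varepsilon:=\min\{\rho/3,x_0\}$ and take $\delta$ from Proposition \ref{prop:giant}\,(b). Choose $\eta\leq\delta$ so small that whp $\Delta\leq\min\{\delta,\varepsilon\}n$. We work on the event that all this holds, that $G$ is tame and has the typical component sizes, and that the conclusions of Proposition \ref{prop:giant} are valid. A $0$-core has no boundary, so $U_0=V\setminus L$.

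(a) Proposition \ref{prop:giant}\,(a), applied to the union of $\lceil\Delta_+/\ell\rceil$ members of $\mathcal P$, gives $B_n\leq\Delta_+\leq\delta n$. Hence every minimum bisection has a side $T$ for which $S:=T\cap L$ has at most $\varepsilon n$ vertices. This side is fragmented. Moreover $\partial S\leq B_n$, and $|S|\geq\Delta$ because $|L\setminus S|\leq n/2$.

Choose a core $K\subseteq S\cap U_{h_0}$ with $g_{h_0}(K)\geq g_{h_0}(S)$ and put $r:=|S\setminus K|$. Then $\partial K\leq\partial S-h_0r$. At most $\varepsilon n$ members of $\mathcal P$ meet $S$, so we can add to $K$ exactly $\lceil r/\ell\rceil$ members which do not. The resulting set has between $|S|$ and $|S|+\ell$ vertices. By Proposition \ref{prop:giant}\,(a),
$$\partial S\leq B_n\leq\partial S-2r/\ell+\lceil r/\ell\rceil\,.$$
Thus $r\leq\ell$, and (a) follows since $T\setminus L\subseteq U_0$.

(b) Every non-empty subset of a pendant set has boundary at least $1$. So the members of $\mathcal P$ are $h$-cores for $h=1/\ell=h_0/2$, and $|U_{h_0/2}|\geq n-|L|+\rho n\geq n/2$.

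(c) For $T$ as in (a), \eqref{eq:Psi} gives $B_n=hn/2-g_h(T)\geq hn/2-\Psi(h)$ for all $h\leq h_0$. This is the lower bound. If $\Delta\leq0$, then $B_n=0\leq M_n$, so assume that $\Delta>0$.

Being an $h$-core is a closed condition on $h$. Hence there is a least $h$ with $|U_h|\geq n/2$, and it is positive. For $h'<h$ close to $h$, the set $U_{h'}$ equals a fixed set $U^-$ with $|U^-|<n/2$. By continuity, $g_h(U^-)=\Psi(h)=g_h(U_h)$. Each component $A$ of $U_h$ satisfies $g_h(A\cap U^-)\leq g_h(A)$, and summing over $A$ shows that equality always holds. We may therefore add the components of $U_h$ to $U^-$ one by one without changing $g_h$. Stop at the first set $T$ with $|T|\geq n/2$. Then $|T|\leq n/2+k_n$ and $T\supseteq V\setminus L$, so $\Delta\leq|T\cap L|\leq\Delta+k_n$. Proposition \ref{prop:giant}\,(a) yields
$$B_n\leq\partial T=h|T|-\Psi(h)\leq M_n+k_n\,.\qedhere$$
\end{proof}

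From now on $c_1:=c_0+\eta$.

Next we describe how $\Psi$ reacts to single edges. For a function $F$ of a graph and a pair of vertices $e$, put $D_eF(G):=F(G+e)-F(G-e)$. For $R\subseteq V$ let $\Psi_R(h,H):=\max_{T\subseteq R}g_h^H(T)$.

\begin{proposition}\label{prop:local}
On the event $\cT$ the following holds for all $h\in[0,h_0]$.
\begin{itemize}
\item[(a)] If $D_fD_e\Psi(h)\neq0$, then $e$ meets $X_f$.
\item[(b)] For every pair $e$ there is a set $W_e$, not depending on $h$, which is a union of at most two thin sets meeting $e$ and has the following property. Whenever $W_e\subseteq R$ and $|R|\leq x_0n$,
$$D_e\Psi(h)=\Psi_R(h,G+e)-\Psi_R(h,G-e)\,.$$
In particular, $h\mapsto D_e\Psi(h)$ is Lipschitz on $[0,h_0]$ with constant $|X_e|$.
\end{itemize}
\end{proposition}

\begin{proof}
Since $D_eD_e=0$, we may assume that $e\neq f$. Let $J=\{e,f\}$ in case (a) and $J=\{e\}$ in case (b), and put $H:=G-J$. Define $g^+$ and $U^+$ by means of the graph $H$ and the weights
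$$w(v):=h_0+|\{j\in J:v\in j\}|\,.$$
A component $A$ of $U^+$ in $H$ satisfies $\partial_HA\leq h_0|A|+4$ and $|A|\leq k_n$, so it is thin.

Let $J'\subseteq J$ and $H':=H+J'$. If $A'\subseteq A$, then a pair $j$ which is cut by exactly one of $A$ and $A'$ must meet $A\setminus A'$. Consequently
$$g_h^{H'}(A)-g_h^{H'}(A')\leq g^+(A)-g^+(A')\,.$$
So every fragmented $h$-core of $H'$ is a fragmented core for $g^+$, and therefore lies in $U^+$. Conversely, subsets of $U^+$ have components of size at most $3k_n$ in $H'$. For $|R|\leq x_0n$ we conclude that
\begin{equation}\label{eq:restrict}
\Psi(h,H')=\Psi_{U^+}(h,H')\qquad\text{and}\qquad\Psi_R(h,H')=\Psi_{R\cap U^+}(h,H')\,.
\end{equation}
For $T\subseteq U^+$ one has
$$g_h^{H'}(T)=\sum_Ag_h^H(T\cap A)-\sum_{j\in J'}\1_{\{|T\cap j|=1\}}\,,$$
where $A$ runs through the components of $U^+$ in $H$. Let $W_j$ be the union of those components which meet $j$. The term belonging to $j$ depends only on $T\cap W_j$.

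In case (a), suppose that $W_e\cap W_f=\emptyset$. Then the maximization over $T$ splits into three separate problems, on $W_e$, on $W_f$ and on the rest of $U^+$. None of them involves both $e$ and $f$, so $D_fD_e\Psi(h)=0$. If instead $W_e\cap W_f\neq\emptyset$, then some thin set meets both pairs.

In case (b), both maximization problems in \eqref{eq:restrict} split into the same problem on $W_e$ and a remainder which does not involve $e$. This proves the identity. The Lipschitz bound follows by taking $R=W_e\subseteq X_e$, since the slopes of $\Psi_R$ lie in $[0,|R|]$.
\end{proof}

\section{A general bound for normal approximation}\label{sec:normal}

The next result is a second-order Poincar\'e inequality \cite{Chatterjee}. Its proof through Mehler's formula follows \cite{LPS} and, for Bernoulli variables, \cite{KRT}. We keep the sum of the second differences inside the expectation, since in our application the set of interacting pairs of edges is small but random.

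For $s\in[0,1]$ let $G^s$ arise from $G$ by keeping the state of each pair with probability $s$ and resampling it otherwise, independently for all pairs. Put $P_sF:=\E[F(G^s)\,|\,G]$ and $\bar P:=\int_0^1P_s\,ds$. For any two functions $F,F'$ of $G$,
\begin{equation}\label{eq:cov}
\Cov(F,F')=pq\sum_e\E[D_eF'\,\bar PD_eF]\qquad\text{and}\qquad D_eP_s=sP_sD_e\,.
\end{equation}
To check this, use the orthonormal basis $\chi_S:=\prod_{e\in S}(\1_{\{e\in G\}}-p)/\sqrt{pq}$. It satisfies $P_s\chi_S=s^{|S|}\chi_S$ and $\sqrt{pq}\,D_e\chi_S=\1_{\{e\in S\}}\chi_{S\setminus\{e\}}$. The same expansion gives
\begin{equation}\label{eq:poincare}
pq\sum_e(\E[D_eF])^2\leq\Var[F]\leq pq\sum_e\E[(D_eF)^2]\,.
\end{equation}

\begin{proposition}\label{prop:normal}
Let $F$ be a centred function of $G$ such that $|D_eF|\leq2$ for all $e$ and all graphs, and put $S_f:=\sum_e|D_fD_eF|$. Then, for all $t\in\R$,
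$$\big|\E[e^{itF}]-e^{-t^2\Var[F]/2}\big|\leq2t^2\Big(p^3\sum_f\E[S_f^2]\Big)^{1/2}+pn^2|t|^3\,.$$
\end{proposition}

\begin{proof}
Let $\varphi(t):=\E[e^{itF}]$, $v:=\Var[F]$ and $\Gamma:=pq\sum_eD_eF\,\bar PD_eF$, so that $\E[\Gamma]=v$. By Taylor's formula, $|D_ee^{itF}-ite^{itF}D_eF|\leq2t^2$. Applying \eqref{eq:cov} with $F'=e^{itF}$, we obtain
$$|\varphi'(t)+tv\varphi(t)|\leq|t|\sqrt{\Var[\Gamma]}+2pn^2t^2\,.$$
Integrating the derivative of $e^{vt^2/2}\varphi(t)$ gives
$$|\varphi(t)-e^{-vt^2/2}|\leq\frac{t^2}2\sqrt{\Var[\Gamma]}+pn^2|t|^3\,.$$
Both $D_eF$ and $\bar PD_eF$ are bounded by $2$, and $|D_f\bar PD_eF|\leq\bar P|D_fD_eF|$ by \eqref{eq:cov}. Hence $|D_f\Gamma|\leq2p(S_f+\bar PS_f)$. Since $\bar P$ is a contraction of $L^2$, \eqref{eq:poincare} yields $\Var[\Gamma]\leq16p^3\sum_f\E[S_f^2]$.
\end{proof}

\section{Application to the bisection width\\ and proof of Theorems \ref{thm:value} and \ref{thm:clt}}\label{sec:main}

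In this section $c$ does not depend on $n$. We first connect the recursion \eqref{eq:recursion} with the relaxation. Suppose that the neighbourhood of radius $m+1$ of a vertex $v$ is a tree, and let $R$ be the set of vertices within distance $m$ of $v$. Running \eqref{eq:recursion} on this tree, we have
\begin{equation}\label{eq:cavity}
Y_h^{(m)}(v)=\max_{v\in T\subseteq R}g_h(T)-\max_{v\notin T\subseteq R}g_h(T)\,.
\end{equation}
This follows by induction on $m$. A child for whose subtree the difference is $y$ contributes $\max\{y,-1\}-\max\{y-1,0\}=[y]$, and a child outside $R$ contributes $-1$.

On the Galton-Watson tree define
$$\Theta(h)=\Theta_c(h):=\lim_{m\to\infty}\PP\big(Y_h^{(m)}\geq0\big)=\PP\big(Y_h^{(m)}\geq0\text{ for some }m\big)\,.$$
For $h<h'$ the recursion gives $Y_{h'}\geq Y_h+h'-h$, and so
\begin{equation}\label{eq:sandwich}
\PP(Y_h>0)\leq\Theta(h)\leq\PP(Y_{h'}>0)\,.
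\end{equation}
We may therefore replace $\PP(Y_h>0)$ by $\Theta(h)$ in the definitions of $b(c)$ and $h_*(c)$. Put $h_1:=3h_0/4$.

\begin{proposition}\label{prop:theta}
Let $c\in I$ and $h\in(0,h_0]$.
\begin{itemize}
\item[(a)] $\E[|U_h|\1_{\cT}]/n\to\Theta_c(h)$, and $c\mapsto\Theta_c(h)$ is continuous.
\item[(b)] $1-\beta\leq\Theta_c(h)\leq1-\beta+\sum_{k\geq1/h}e^{-k/50}$.
\item[(c)] For every rational $r\in(0,h_1)$ there is $\pi(r)>0$, not depending on $c$, such that $\Theta_c(r)-\Theta_c(r-)\geq\pi(r)$. In particular, $\Theta_c$ is strictly increasing on $(0,h_1]$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) The neighbourhood of radius $m+1$ of a fixed vertex $v$ converges in distribution to that of the root of the Galton-Watson tree. Assume that it is a tree with at most $k_n$ vertices and that $\cT$ occurs. By \eqref{eq:cavity}, $Y_h^{(m)}(v)\geq0$ if and only if $v$ lies in a maximizer of $g_h$ among the subsets of $R$. By Proposition \ref{prop:cores}\,(a), this holds if and only if $v$ lies in an $h$-core contained in $R$. In that case $v\in U_h$. Conversely, if $v\in U_h$, its component in $U_h$ is such a core unless it is a thin set with more than $m$ vertices. By Proposition \ref{prop:thin}, all limit points of $\E[|U_h|\1_\cT]/n$ lie between $\PP(Y_h^{(m)}\geq0)$ and $\PP(Y_h^{(m)}\geq0)+Ce^{-m/50}$. Letting $m\to\infty$ proves the convergence. It also shows that $\Theta_c(h)$ is the uniform limit of the functions $c\mapsto\PP(Y_h^{(m)}\geq0)$, which are continuous.

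(b) Whp $V\setminus L\subseteq U_h$, and every component $A$ of $U_h$ inside $L$ satisfies $1\leq\partial A\leq h|A|$. Now use (a) and \eqref{eq:first2} with $r=0$.

(c) Since $\beta(1.3)>0.4$, part (b) gives $\Theta(h_0)\leq2/3$. By \eqref{eq:sandwich}, $\PP(Y_{h_0}\leq0)\geq1/3$, and hence $\PP(Y_{h_1}\leq-h_0/4)\geq1/3$. If the root has exactly $8/h_0$ children, all with this property, then $Y_{h_1}\leq h_1-2$. So $\PP(Y_{h_1}\leq-1)$ is bounded away from zero, uniformly in $c$. Call a tree with $Y_{h_1}\leq-1$ saturated. For such a tree $[Y_h^{(m)}]=-1$ for all $m$ and all $h\leq h_1$.

Write $r=j/k$ with positive integers $j,k$, and choose integers $0\leq l_1,\ldots,l_j\leq\lceil k/j\rceil$ with sum $k-1$. Consider the event that the root has exactly $j$ branches, the $i$th of which consists of $l_i$ successive vertices with one child each, followed by a saturated tree. Its probability is at least some $\pi(r)>0$. Let $h\leq r$ and $m\geq k$. Since $l_ih\leq2$, no truncation occurs along the paths, and the $i$th branch contributes $-1+l_ih$ to the root. Thus $Y_h^{(m)}=hk-j$, which is zero for $h=r$ and negative for $h<r$.
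\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:value}]
Let $c\in(c_0,c_1)$. Then $\Theta(0+)=1-\beta<1/2$, while $\Theta(h_0/2)\geq1/2$ by Proposition \ref{prop:duality}\,(b). So $h_*=h_*(c)$ lies in $(0,h_0/2]$, and by strict monotonicity
\begin{equation}\label{eq:unique}
\Theta(h)<\tfrac12\quad\text{for }0<h<h_*\,,\qquad\Theta(h)>\tfrac12\quad\text{for }h>h_*\,.
\end{equation}
In particular, $b(c)=\int_0^{h_*}(1/2-\Theta(h))\,dh>0$.

Let $h\in(0,h_0)$ be irrational. By Proposition \ref{prop:local}\,(b), $|D_e\Psi'(h)|\leq|X_e|$ on $\cT$, and this quantity is always at most $n$. Thus \eqref{eq:poincare} and Proposition \ref{prop:thin} give
\begin{equation}\label{eq:varder}
\Var[\Psi'(h)]\leq Cn\,,
\end{equation}
uniformly in $h$. Together with Proposition \ref{prop:theta}\,(a), this shows that $\Psi'(h)/n\to\Theta(h)$ in $L^1$. By dominated convergence,
\begin{equation}\label{eq:uniform}
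\E\Big[\sup_{0\leq h\leq h_0}\Big|\frac{\Psi(h)}n-\int_0^h\Theta(x)\,dx\Big|\Big]\longrightarrow0\,.
\end{equation}
Hence $M_n/n\to b(c)$ in probability, and the same holds for $B_n/n$ by Proposition \ref{prop:duality}\,(c). Convergence in $L^1$ follows because $B_n$ is at most the number of edges.

The strict inequalities in \eqref{eq:unique} persist, for fixed $h\leq h_0$, under small changes of $c$. So $h_*$ is continuous. At $c=c_0$ we have $\Theta_{c_0}(0+)=1/2$, and therefore $\Theta_{c_0}(h)>1/2$ for all $h>0$. This gives $h_*(c)\to0$ as $c\downarrow c_0$. Finally, let $r$ be a positive rational number with $r<h_*(c')$ for some $c'\in(c_0,c_1)$. The continuous function $c\mapsto\Theta_c(r)$ is above $1/2$ at $c_0$ and below $1/2$ at $c'$. It therefore takes values in $(1/2,1/2+\pi(r))$ on some open interval. There $\Theta_c(r-)<1/2<\Theta_c(r)$, which means that $h_*(c)=r$.
\end{proof}

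To state the limiting variance, put
$$\omega(y,y'):=\min\{1,|y|,|y'|\}\,\1_{\{yy'<0\}}\,,$$
which is a bounded continuous function. For $s\in[0,1]$ consider a Galton-Watson tree in which each vertex has independent Poisson numbers of children of types $0$, $1$ and $2$, with means $cs$, $c(1-s)$ and $c(1-s)$. For $i\in\{1,2\}$, following only children of types $0$ and $i$ from the root gives a Poisson$(c)$ tree. Let $Y_{s,i}$ be the value of $Y_{h_*}$ on this tree, and let $(Y'_{s,1},Y'_{s,2})$ be an independent copy of $(Y_{s,1},Y_{s,2})$. We define
\begin{equation}\label{eq:sigma}
\sigma^2(c):=\frac c2\int_0^1\E\big[\omega(Y_{s,1},Y'_{s,1})\,\omega(Y_{s,2},Y'_{s,2})\big]\,ds\,.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
Put $Z_n(h):=(\Psi(h)-\E[\Psi(h)])/\sqrt n$.

\textit{Step 1: the variance of $Z_n(h_*)$.} Fix $e=\{u,v\}$ and $m\geq1$, and let $R$ be the set of vertices within distance $m$ of $u$ or $v$ in $G-e$. Outside an event of probability $Ce^{-m/50}+o(1)$, the event $\cT$ occurs, $W_e\subseteq R$, $|R|\leq k_n$, and the neighbourhoods of radius $m+1$ of $u$ and $v$ in $G-e$ are disjoint trees. Write $y=Y_{h_*}^{(m)}(u)$ and $y'=Y_{h_*}^{(m)}(v)$. Proposition \ref{prop:local}\,(b) and \eqref{eq:cavity} then give
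$$D_e\Psi(h_*)=\max\{0,\,y+y',\,y-1,\,y'-1\}-y_+-y'_+=-\omega(y,y')\,.$$
The same holds for $G^s$. A pair is an edge of both $G$ and $G^s$ with probability $(cs+o(1))/n$, and of a specified one of them only with probability $(c(1-s)+o(1))/n$. So the neighbourhoods of $u$ and $v$ in $(G\cup G^s)-e$ converge to two independent copies of the tree with three types. By \eqref{eq:cov},
$$\Var[Z_n(h_*)]=\frac{pq}n\binom n2\int_0^1\E\big[D_e\Psi(h_*,G)\,D_e\Psi(h_*,G^s)\big]\,ds\,.$$
Since $|D_e\Psi|\leq2$, we may let first $n$ and then $m$ tend to infinity, and obtain $\Var[Z_n(h_*)]\to\sigma^2(c)$.

In the same way, the lower bound in \eqref{eq:poincare} gives $\sigma^2(c)\geq\frac c2(\E[\omega(Y,Y')])^2$ for independent copies $Y,Y'$ of $Y_{h_*}$. This is positive. Indeed, $\PP(Y>0)\geq\Theta(h_*/2)\geq1-\beta$, and $\PP(Y<0)\geq1/3$ by the proof of Proposition \ref{prop:theta}\,(c).

\textit{Step 2: normality of $Z_n(h_*)$.} We apply Proposition \ref{prop:normal} to $F=\sqrt n\,Z_n(h_*)$. By Proposition \ref{prop:local}\,(a), $S_f\leq4n|X_f|$ on $\cT$, and always $S_f\leq2n^2$. So $\E[S_f^2]\leq Cn^2$ by Proposition \ref{prop:thin}, and $p^3\sum_f\E[S_f^2]\leq Cn$. For $t=\tau/\sqrt n$ with fixed $\tau$, the error bound is $\mathcal O(n^{-1/2})$. Hence $Z_n(h_*)\to\sigma(c)N$ in distribution.

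\textit{Step 3: the maximum over $h$.} Let $\hat h_n$ be the least maximizer of $hn/2-\Psi(h)$ on $[0,h_0]$. Let $\bar h_n$ be the least maximizer of $hn/2-\E[\Psi(h)]$, and let $\bar M_n$ be the corresponding maximum. Then
$$-Z_n(\bar h_n)\leq\frac{M_n-\bar M_n}{\sqrt n}\leq-Z_n(\hat h_n)\,.$$
By \eqref{eq:unique}, the function $h\mapsto\int_0^h(1/2-\Theta(x))\,dx$ has the unique maximizer $h_*$. So \eqref{eq:uniform} implies that $\bar h_n\to h_*$, and that $\hat h_n\to h_*$ in probability. For small $\zeta>0$, \eqref{eq:varder} gives
$$\E\Big[\sup_{|h-h_*|\leq\zeta}|Z_n(h)-Z_n(h_*)|\Big]\leq\int_{h_*-\zeta}^{h_*+\zeta}\E[|Z_n'(h)|]\,dh\leq C\zeta\,.$$
Thus both bounds above differ from $-Z_n(h_*)$ by terms that tend to zero in probability. With Proposition \ref{prop:duality}\,(c) and Step 2 we arrive at
\begin{equation}\label{eq:almost}
(B_n-\bar M_n)/\sqrt n\overset{d}{\longrightarrow}\sigma(c)N\,.
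\end{equation}

\textit{Step 4: moments.} One edge changes $B_n$ by at most $1$. The edge exposure martingale of $B_n$ therefore has increments bounded by $1$, with conditional variances at most $p$. Freedman's inequality \cite{Freedman} gives
$$\PP(|B_n-\E[B_n]|\geq x)\leq2\exp\Big(-\frac{x^2}{cn+2x}\Big)\,,\qquad x>0\,.$$
So the random variables $(B_n-\E[B_n])^2/n$ are uniformly integrable. Comparing with \eqref{eq:almost}, the sequence $(\E[B_n]-\bar M_n)/\sqrt n$ is bounded, and taking means shows that its only limit point is $0$. Hence \eqref{eq:almost} holds with $\E[B_n]$ in place of $\bar M_n$, and the second moments converge as well.
\end{proof}

\begin{remark}\label{rem:variance}
The variance of $B_n$ is of order $n$ for every fixed $c>c_0$. Retaining each edge with probability $p'/p$, while keeping an optimal bisection, shows that $\E_{p'}[B_n]\leq(p'/p)\E_p[B_n]$ for $p'<p$. Hence $\sum_e\E[D_eB_n]=\frac d{dp}\E_p[B_n]\geq\E[B_n]/p$. By symmetry and \eqref{eq:poincare},
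$$\frac{2q\,(\E[B_n])^2}{cn}\leq\Var[B_n]\leq\frac{cn}2\,,$$
and $\E[B_n]$ is of order $n$ by \cite{LM}.
\end{remark}

\section{The critical window and proof of Theorem \ref{thm:window}}\label{sec:window}

As $c$ approaches $c_0$, only very large pendant sets need to be cut off. We show that no other sets do better to first order.

\begin{proof}[Proof of Theorem \ref{thm:window}]
Put
$$a_0:=a(c_0)=\log2-1-\log\log2\,,\qquad\delta_n:=\max\{\varepsilon_n,n^{-1/2}\}\,,\qquad s_n:=\frac{\log(1/\delta_n)}{a_0}\,.$$
Then $s_n\to\infty$, $s_n=\mathcal O(\log n)$ and $\delta_nn/s_n\to\infty$. Differentiating the equation for $\beta$ gives $\beta'(c_0)=1/(4(1-\log2))$. By \eqref{eq:giant}, in the two cases of the theorem we have
\begin{equation}\label{eq:excess}
\frac\Delta{\sqrt n}\overset d\longrightarrow\frac{t+2N}{4(1-\log2)}\qquad\text{and}\qquad\frac\Delta{\varepsilon_nn}\overset\PP\longrightarrow\frac1{4(1-\log2)}\,,
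\end{equation}
respectively. In both cases $\Delta/(\delta_nn)$ is tight. We claim that
\begin{equation}\label{eq:claim}
\frac{s_nB_n-\Delta_+}{\delta_nn}\overset\PP\longrightarrow0\,.
\end{equation}

Fix $\zeta\in(0,1/2)$ and let $k:=\lfloor(1-\zeta)s_n\rfloor$. By Proposition \ref{prop:pendant}, whp there are at least $n\delta_n^{1-\zeta+o(1)}$ disjoint pendant sets of size $k$, and this number whp exceeds $\Delta$. Proposition \ref{prop:giant}\,(a) gives $B_n\leq\lceil\Delta_+/k\rceil$.

For the lower bound let $h:=1/((1+\zeta)s_n)$. Whp every vertex of $U_h\cap L$ lies in a connected set $A$ with $1/h\leq|A|\leq k_n$ and $\partial A\leq h|A|$. By \eqref{eq:first} with $\theta=h$ and $r=0$, the expected number of vertices in such sets is at most
$$n\sum_{j\geq1/h}e^{-(a_0-o(1))j}=n\delta_n^{1+\zeta+o(1)}=o(\delta_nn)\,.$$
Moreover, by Proposition \ref{prop:duality}\,(c) and \eqref{eq:Psi}, whp
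$$B_n\geq\frac{hn}2-h|U_h|=h\big(\Delta-|U_h\cap L|\big)\,.$$
Since $B_n\geq0$ and $\zeta$ is arbitrary, the two bounds prove \eqref{eq:claim}.

In the first case $s_n\sim\log n/(2a_0)$, and in the second case $s_n=\log(1/\varepsilon_n)/a_0$ for large $n$. So \eqref{eq:excess} and \eqref{eq:claim} give both limit statements. For the last one, take any sequence of values $\varepsilon\downarrow0$, and let $n$ grow so quickly along it that $\varepsilon\sqrt n\to\infty$ and $B_n/(nb(c_0+\varepsilon))\to1$ in probability. This is possible by Theorem \ref{thm:value}, and the second limit statement applies.
\end{proof}

\section{The set of minimum bisections and proof of Theorem \ref{thm:solutions}}\label{sec:solutions}

Write $U:=U_{h_0}$. We work on the event, which occurs whp, that $G$ is tame, that all degrees are at most $\log n$ and that the conclusion of Proposition \ref{prop:duality}\,(a) holds.

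\begin{proof}[Proof of Theorem \ref{thm:solutions}]
(a) Let $T$ and $T'$ be sides of two minimum bisections as in Proposition \ref{prop:duality}\,(a), and let $A_1,A_2,\ldots$ be the components of $T\cup T'$. At most $2\ell$ vertices of $T\cup T'$ lie outside $U$, and each of them is adjacent to at most $\log n$ components of $U$. Hence $|A_i|\leq m:=\lceil2\ell(1+k_n\log n)\rceil$ for all $i$. Put
$$x_i:=|T'\cap A_i|-|T\cap A_i|\,,\qquad y_i:=\partial(T'\cap A_i)-\partial(T\cap A_i)\,.$$
Replacing $T$ by $T'$ on any collection of the $A_i$ changes the size and the boundary by the corresponding sums of the $x_i$ and the $y_i$. In particular, $\sum_ix_i=\sum_iy_i=0$.

The indices can be split into blocks of at most $2m$ elements, on each of which the $x_i$ sum to zero. To see this, let each index with $x_i=0$ form its own block. If more than $2m$ indices remain, order them by choosing a positive term whenever the current partial sum is non-positive, and a negative term otherwise. All partial sums lie in $\{-m+1,\ldots,m\}$, so two of the first $2m+1$ coincide. The terms between them form a block, which we remove before repeating the argument.

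Switching $T$ to $T'$ on one block produces a bisection. By minimality of $T$, the $y_i$ have a non-negative sum on every block. As their total is zero, each of these sums vanishes. Switching the blocks one after another thus leads from $T$ to $T'$ through minimum bisections. Each step moves at most $2m^2=\mathcal O(\log^4n)$ vertices.

(b) The expected number of connected sets with at most $k_n$ vertices is at most $n\sum_{k\leq k_n}(ec)^k$, which is polynomial in $n$. The algorithm lists these sets by adding one vertex at a time. It stops with failure if their number exceeds $n$ times this bound, evaluated at $c=1.5$, and this happens with probability at most $1/n$. Each listed set has at most $2^{k_n}=n^{\mathcal O(1)}$ subsets, so it can be tested for being an $h_0$-core. This computes $U$. The algorithm also stops if a component of $U$ has more than $k_n$ vertices.

Next it runs through all $Q\subseteq V\setminus U$ with $|Q|\leq\ell$, and minimizes $\partial(Q\cup S)$ over the sets $S\subseteq U$ with $|S|=n/2-|Q|$. There are no edges between different components $A$ of $U$. For fixed $Q$ the objective is therefore a constant plus a sum of terms, each depending on one intersection $S\cap A$. For every $A$ and every cardinality, the best choice of $S\cap A$ is found by enumeration. These choices are combined by dynamic programming over the components and the total cardinality. All steps take polynomial time. By Proposition \ref{prop:duality}\,(a), the best set found is a side of a minimum bisection.
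\end{proof}

\begin{thebibliography}{99}

\bibitem{BGT} M. Bayati, D. Gamarnik and P. Tetali, \textit{Combinatorial approach to the interpolation method and scaling limits in sparse random graphs}, Ann. Probab. \textbf{41} (2013), 4080--4115.

\bibitem{BKW} I. Benjamini, G. Kozma and N. Wormald, \textit{The mixing time of the giant component of a random graph}, Random Structures Algorithms \textbf{45} (2014), 383--407.

\bibitem{BJR} B. Bollob\'as, S. Janson and O. Riordan, \textit{The phase transition in inhomogeneous random graphs}, Random Structures Algorithms \textbf{31} (2007), 3--122.

\bibitem{BR} B. Bollob\'as and O. Riordan, \textit{Asymptotic normality of the size of the giant component via a random walk}, J. Combin. Theory Ser. B \textbf{102} (2012), 53--61.

\bibitem{Cao} S. Cao, \textit{Central limit theorems for combinatorial optimization problems on sparse Erd\H{o}s-R\'enyi graphs}, Ann. Appl. Probab. \textbf{31} (2021), 1687--1723.

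\bibitem{Chatterjee} S. Chatterjee, \textit{Fluctuations of eigenvalues and second order Poincar\'e inequalities}, Probab. Theory Related Fields \textbf{143} (2009), 1--40.

\bibitem{CCKS} A. Coja-Oghlan, O. Cooley, M. Kang and K. Skubch, \textit{The minimum bisection in the planted bisection model}, Theory Comput. \textbf{13} (2017), no. 8, 1--22.

\bibitem{DMS} A. Dembo, A. Montanari and S. Sen, \textit{Extremal cuts of sparse random graphs}, Ann. Probab. \textbf{45} (2017), 1190--1217.

\bibitem{FR} N. Fountoulakis and B. Reed, \textit{The evolution of the mixing rate of a simple random walk on the giant component of a random graph}, Random Structures Algorithms \textbf{33} (2008), 68--86.

\bibitem{Freedman} D. A. Freedman, \textit{On tail probabilities for martingales}, Ann. Probab. \textbf{3} (1975), 100--118.

\bibitem{FuAnd} Y. Fu and P. W. Anderson, \textit{Application of statistical mechanics to NP-complete problems in combinatorial optimisation}, J. Phys. A \textbf{19} (1986), 1605--1620.

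\bibitem{GKSS} M. Glasgow, M. Kwan, A. Sah and M. Sawhney, \textit{A central limit theorem for the matching number of a sparse random graph}, J. Lond. Math. Soc. \textbf{111} (2025).

\bibitem{Huang} B. Huang, \textit{Convergence of maximum bisection ratio of sparse random graphs}, Electron. Commun. Probab. \textbf{23} (2018), no. 51.

\bibitem{JLR} S. Janson, T. {\L}uczak and A. Ruci\'nski, \textit{Random Graphs}, Wiley, New York, 2000.

\bibitem{KRT} K. Krokowski, A. Reichenbachs and C. Th\"ale, \textit{Discrete Malliavin-Stein method: Berry-Esseen bounds for random graphs and percolation}, Ann. Probab. \textbf{45} (2017), 1071--1109.

\bibitem{LPS} G. Last, G. Peccati and M. Schulte, \textit{Normal approximation on Poisson spaces: Mehler's formula, second order Poincar\'e inequalities and stabilization}, Probab. Theory Related Fields \textbf{165} (2016), 667--723.

\bibitem{LM} M. J. Luczak and C. McDiarmid, \textit{Bisecting sparse random graphs}, Random Structures Algorithms \textbf{18} (2001), 31--38.

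\bibitem{PIGSB} A. G. Percus, G. Istrate, B. Gon\c{c}alves, R. Z. Sumi and S. Boettcher, \textit{The peculiar phase structure of random graph bisection}, J. Math. Phys. \textbf{49} (2008), 125219.

\bibitem{SZ} P. \v{S}ulc and L. Zdeborov\'a, \textit{Belief propagation for graph partitioning}, J. Phys. A \textbf{43} (2010), 285003.

\bibitem{Virag} B. Vir\'ag, \textit{Anchored expansion and random walk}, Geom. Funct. Anal. \textbf{10} (2000), 1588--1605.

\end{thebibliography}

\end{document}
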